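\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calF}{\mathcal{F}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Real}{Re}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Ratio limits for heat semigroups]{Note on ratio limits and a concavity property of heat semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ratio limit theorem in time is proved for all positivity improving selfadjoint semigroups. Keller, Lenz, Vogt and Wojciechowski showed that the kernel of such a semigroup satisfies $t^{-1}\log p_t(x,y)\to -E_0$, where $E_0$ is the ground state energy. Under the same hypotheses we obtain $p_{t+z}(x,y)/p_t(x,y)\to e^{-zE_0}$ locally uniformly in $z\in\C$, with explicit error bounds. If there is no kernel, the same limit holds for matrix elements between positive functions, and almost everywhere for positive solutions. The results come from a sharp inequality: the function $t\log\langle f,e^{-tL}g\rangle$ is convex in $t^2$ for all positive unit vectors $f,g$. This inequality also proves a conjecture of Sa\u{g}lam.
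\end{abstract}
\maketitle

\section*{Introduction}

Consider a positivity improving semigroup $(e^{-tL})_{t\ge0}$ with kernel $p$, where $L$ is selfadjoint and $E_0=\inf\sigma(L)>-\infty$. If $L$ has a ground state $\Phi$, then $p_t(x,y)$ is asymptotic to $e^{-tE_0}\Phi(x)\Phi(y)$. We are interested in what is left of this when no ground state is assumed, and we address two questions:
\begin{itemize}
\item Does $p_{t+s}(x,y)/p_t(x,y)$ converge to $e^{-sE_0}$ as $t\to\infty$?
\item How fast can $p_t(x,y)$ change in time, relative to its own size?
\end{itemize}

Our starting point is the main theorem of Keller, Lenz, Vogt and Wojciechowski \cite[Theorem~3.1]{KLVW}, which extends results on manifolds from \cite{CK,Li,Sim}. It states that $e^{tE_0}p_t(x,y)$ tends to zero if there is no ground state, and that $t^{-1}\log p_t(x,y)\to-E_0$ in all cases. This determines $\partial_t\log p_t(x,y)$ only on average.

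In geometric settings the first question was answered by Davies \cite{Dav}; see also \cite[Section~2]{Pin}. There one uses log-convexity of $t\mapsto p_t(x,x)$ and polarization. To leave the diagonal in this way one has to compare $p_t(x,y)$ with diagonal values, as can be done with a local Harnack inequality. In probability theory, Shur \cite{Shu} obtained ratio limit theorems for selfadjoint operators and applied them to symmetric chains, for instance under Harris recurrence. Davies also conjectured that the spatial ratios $p_t(x,y)/p_t(o,o)$ converge. This was disproved by Kozma \cite{Koz} for graphs and recently by B.~Li \cite{BLi} for surfaces.

\smallskip

We show that, unlike the spatial ratio limit, the ratio limit in time holds in the full generality of \cite{KLVW}. We prove
$$\frac{p_{t+z}(x,y)}{p_t(x,y)}\to e^{-zE_0},\qquad
\frac{\partial_t^kp_t(x,y)}{p_t(x,y)}\to(-E_0)^k\qquad(t\to\infty)$$
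for all $x,y$, all $z\in\C$ and all $k\in\N$, with explicit bounds at finite times (Theorem~\ref{kernel}). No Harnack inequality, locality, recurrence or Markov property is used. Even the kernel can be dispensed with. The same limits hold for $\langle f,e^{-tL}g\rangle$ with arbitrary positive $f,g\in L^2$ (Theorem~\ref{ratio}), and for $e^{-tL}g(x)$ at almost every $x$ (Theorem~\ref{ae}).

\smallskip

The key is an off-diagonal substitute for log-convexity. For positive unit vectors $f,g$, the function $\Lambda(t)=-\log\langle f,e^{-t(L-E_0)}g\rangle$ satisfies
$$t^2\Lambda''+t\Lambda'\le\Lambda,\qquad\text{and hence}\qquad |t\Lambda'|\le\Lambda$$
(Theorem~\ref{concave}). Conversely, every non-negative solution of the first inequality is a limit of rescaled functions of this kind (Proposition~\ref{sharp}).

\smallskip

Three earlier results are close to this inequality. Sa\u{g}lam \cite{Sag} proved that $\langle v,S^ku\rangle^{1/k}$ is non-decreasing along integers of fixed parity, for symmetric non-negative matrices $S$ and non-negative unit vectors $u,v$. In continuous time this corresponds to the one-sided bound $t\Lambda'\le\Lambda$, which gives the lower half of the ratio limit for $s>0$. He also conjectured a second order inequality in continuous time, which we obtain as Corollary~\ref{saglam}. For diffusions on manifolds with a lower curvature bound, Conforti and Tamanini \cite{CT} computed time derivatives of the entropic transport cost, a quantity closely related to $\Lambda$. Finally, for heat kernels of Dirichlet spaces satisfying a Li--Yau inequality, the proof of \cite[Lemma~4.5]{LYD} bounds $t|\partial_t\log p_t|$ by a logarithm similar to the one in our first order estimate \eqref{kernel1}. We are not aware of an earlier proof, in the present framework, of the two-sided bound, the second order inequality, the estimates of higher order or the ratio limit theorems.

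Our proof of the inequality takes up two known ideas. One is to study the entropy of the process conditioned at both ends, as in \cite{Sag}. The other is to write this entropy as an action integral, as is done for Schr\"odinger bridges \cite{CGP,GLR,CT}. The action for jump processes involves a hyperbolic cosine, familiar from large deviation theory \cite{MPR}. What we add is an analysis of this action under a change of the time scale, and a way of iterating the resulting estimate.

\smallskip

The inequality is proved in Section~\ref{Framework}. Ratio limits are derived in Section~\ref{Positivity} and transferred to kernels in Section~\ref{Kernels}. Section~\ref{Application} treats Sa\u{g}lam's conjecture and Section~\ref{Examples} contains examples. An appendix supplies the pointwise versions of solutions that are needed in Section~\ref{Positivity}.

\section{Framework and basic inequality}\label{Framework}

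This section fixes the notation, proves the inequality on which the paper rests, and shows that it is optimal.

\medskip

Throughout, $(X,m)$ is a $\sigma$-finite measure space and $L$ is a selfadjoint operator in $L^2(X,m)$ with $E_0:=\inf\sigma(L)>-\infty$. The inner product is linear in its second argument. We call $f\in L^2(X,m)$ \emph{positive} if $f\ge0$ and $f\ne0$. The semigroup $(e^{-tL})_{t\ge0}$ is \emph{positivity preserving} if $e^{-tL}f\ge0$, and \emph{positivity improving} if $e^{-tL}f>0$ almost everywhere, for all positive $f$ and all $t>0$. For positive $f,g$ and a positivity preserving semigroup we set
$$F(z):=\langle f,e^{-z(L-E_0)}g\rangle,\qquad
\Lambda(t):=\log\frac{\|f\|\,\|g\|}{F(t)}\in[0,\infty]$$
for $\Real z>0$ and $t>0$. The function $F$ is holomorphic. Neither $F$ nor $\Lambda$ changes when a constant is added to $L$.

\begin{theorem}\label{concave}
Let $(e^{-tL})_{t\ge0}$ be positivity preserving and let $f,g$ be positive. Assume that $F$ does not vanish identically. Then $F(t)>0$ for all $t>0$, and the following holds:

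\textup{(a)} $t\Lambda(t)$ is a concave function of $t^2$. Equivalently,
$$t^2\Lambda''(t)+t\Lambda'(t)\le\Lambda(t)\qquad(t>0).$$

\textup{(b)} $|t\Lambda'(t)|\le\Lambda(t)$ for all $t>0$. Thus $\Lambda(t)/t$ is non-increasing and $t\Lambda(t)$ is non-decreasing.
\end{theorem}

The equivalence in (a) is elementary. If $\ell$ is smooth and $G(t^2)=t\ell(t)$, then
\begin{equation}\label{G}
G'(t^2)=\frac{\ell(t)+t\ell'(t)}{2t},\qquad
G''(t^2)=\frac{t^2\ell''(t)+t\ell'(t)-\ell(t)}{4t^3}.
\end{equation}
We treat matrices first.

\begin{lemma}\label{matrix}
Let $X$ be a finite set with counting measure, and let $L$ be a real symmetric matrix with $L(x,y)\le0$ for $x\ne y$. Let $f,g$ have strictly positive entries and norm at most $1$. Then $\ell(t):=-\log\langle f,e^{-tL}g\rangle$ satisfies $t^2\ell''+t\ell'\le\ell$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Fix $t>0$. We construct a smooth function $K$ with $\ell(rt)\le K(r)$ for all $r>0$ and with equality at $r=1$, and we check the inequality for $K$.

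\smallskip

\emph{Step 1: An interpolation between $f$ and $g$.}
Put $b(x,y):=-L(x,y)\ge0$ for $x\ne y$ and $b(x,x):=0$. For large $a$ the matrix $aI-L$ has non-negative entries, so $e^{-sL}\ge e^{-as}I$ entrywise for $s\ge0$. Hence
$$u_s:=e^{-sL}f,\qquad v_s:=e^{-(t-s)L}g\qquad(0\le s\le t)$$
have strictly positive entries. The number $Z:=\langle u_s,v_s\rangle=e^{-\ell(t)}$ does not depend on $s$, so $\mu_s:=u_sv_s/Z$ is a probability vector. Define $\varphi_s:=\sqrt{\mu_s}$ and
$$c_s(x,y):=b(x,y)\varphi_s(x)\varphi_s(y),\qquad
\xi_s(x,y):=\frac12\log\frac{v_s(x)u_s(y)}{u_s(x)v_s(y)}.$$
Then $c_s$ is symmetric and non-negative, $\xi_s$ is antisymmetric, and
$$v_s(x)u_s(y)=Z\varphi_s(x)\varphi_s(y)e^{\xi_s(x,y)}.$$
In $Z\partial_s\mu_s=u_sLv_s-v_sLu_s$ the diagonal entries of $L$ cancel, and we obtain
\begin{equation}\label{continuity}
\partial_s\mu_s(x)=2\sum_y c_s(x,y)\sinh\xi_s(x,y).
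\end{equation}

\emph{Step 2: Comparison with a solution running at speed $r$.}
For $r>0$ let
$$w_s:=e^{-rsL}f,\qquad h_s:=\log\frac{w_s}{\varphi_s},\qquad
H(s):=\sum_x\mu_s(x)h_s(x),$$
and put $\zeta_s(x,y):=h_s(y)-h_s(x)$. In the following, $\sum_{x,y}$ runs over all ordered pairs and we omit the arguments. By \eqref{continuity} and antisymmetry,
$$\sum_x(\partial_s\mu_s)h_s=-\sum_{x,y}c_s\,\zeta_s\sinh\xi_s .$$
Next, $\sum_x\mu_s\,\partial_s\log\varphi_s=\frac12\sum_x\partial_s\mu_s=0$, and
$$\varphi_s(x)^2\,\frac{w_s(y)}{w_s(x)}=\varphi_s(x)\varphi_s(y)e^{\zeta_s(x,y)}.$$
Using the symmetry of $c_s$ we infer
$$\sum_x\mu_s\,\partial_sh_s=-r\sum_x\varphi_s^2\,\frac{Lw_s}{w_s}
=-r\langle\varphi_s,L\varphi_s\rangle+r\sum_{x,y}c_s(\cosh\zeta_s-1).$$
Altogether,
$$-H'(s)=r\langle\varphi_s,L\varphi_s\rangle
+\sum_{x,y}c_s\bigl[\zeta_s\sinh\xi_s-r(\cosh\zeta_s-1)\bigr].$$
For $j\in\R$ let
$$\Psi(j,r):=\max_{\zeta\in\R}\bigl[j\zeta-r(\cosh\zeta-1)\bigr]
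=j\arsinh\frac jr-\sqrt{j^2+r^2}+r,$$
the maximum being attained where $r\sinh\zeta=j$. Then
\begin{equation}\label{Hprime}
-H'(s)\le r\langle\varphi_s,L\varphi_s\rangle+\sum_{x,y}c_s\Psi(\sinh\xi_s,r).
\end{equation}
For $r=1$ we have $w_s=u_s$ and therefore $\zeta_s=\xi_s$, so that equality holds.

\smallskip

\emph{Step 3: The end points.}
Jensen's inequality gives
\begin{equation}\label{jensen}
-\ell(rt)=\log\sum_x\mu_t\,\frac{w_tg}{\mu_t}
\ge H(t)+\sum_x\mu_t\log\frac{g}{\varphi_t}.
\end{equation}
Again equality holds for $r=1$, as then $w_tg/\mu_t=Z$ is constant. The number
$$\beta:=-H(0)-\sum_x\mu_t\log\frac g{\varphi_t}
=-\frac12\sum_x\mu_0\log\frac{f^2}{\mu_0}-\frac12\sum_x\mu_t\log\frac{g^2}{\mu_t}$$
does not depend on $r$. By Jensen's inequality, $\beta\ge-\log\|f\|-\log\|g\|\ge0$. Integrating \eqref{Hprime} and using \eqref{jensen}, we arrive at
$$\ell(rt)\le K(r):=\beta+r\int_0^t\langle\varphi_s,L\varphi_s\rangle\,ds
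+\int_0^t\sum_{x,y}c_s\Psi(\sinh\xi_s,r)\,ds,$$
with equality for $r=1$.

\smallskip

\emph{Step 4: Conclusion.}
The vectors $\varphi_s$ and the matrices $c_s,\xi_s$ do not depend on $r$, and $K$ is smooth. As $K(r)-\ell(rt)$ attains its minimum $0$ at $r=1$,
$$\ell(t)=K(1),\qquad t\ell'(t)=K'(1),\qquad t^2\ell''(t)\le K''(1).$$
We have $\partial_r\Psi=1-\sqrt{1+j^2/r^2}$. Thus, at $(j,r)=(\sinh\xi,1)$,
$$\Psi=\xi\sinh\xi-\cosh\xi+1,\qquad\partial_r\Psi=1-\cosh\xi,\qquad
\partial_r^2\Psi=\sinh\xi\,\tanh\xi.$$
The term of $K$ that is linear in $r$ does not contribute to $K''(1)+K'(1)-K(1)$, and so
$$t^2\ell''(t)+t\ell'(t)-\ell(t)
\le-\beta-\int_0^t\sum_{x,y}c_s\,(\xi_s-\tanh\xi_s)\sinh\xi_s\,ds .$$
The right hand side is non-positive, because $\xi-\tanh\xi$ and $\sinh\xi$ have the same sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{concave}]
We may assume $E_0=0$ and $\|f\|=\|g\|=1$. Let $\calF$ be the set of all functions $\psi\colon(0,\infty)\to[0,\infty)$ such that
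\begin{equation}\label{three}
\psi(t)^t\le\psi(t_0)^{(1-\theta)t_0}\,\psi(t_1)^{\theta t_1}
\end{equation}
whenever $t_0,t_1>0$, $0<\theta<1$ and $t^2=(1-\theta)t_0^2+\theta t_1^2$. For strictly positive $\psi$ this says that $-t\log\psi(t)$ is concave in $t^2$. The set $\calF$ is closed under pointwise limits of nets. We show $F\in\calF$ by approximation.

By Lemma~\ref{matrix} and \eqref{G}, the function $t\mapsto\langle f,e^{-tL}g\rangle$ belongs to $\calF$ in the situation of that lemma. By continuity this remains true if the entries of $f,g$ are only non-negative.

Next let $L=n(I-T)$, where $n>0$ and $T$ is a bounded selfadjoint positivity preserving operator. For a finite family $\pi$ of disjoint sets of finite positive measure, let $P_\pi$ be the orthogonal projection onto the span of their indicator functions. We order the families by inclusion of these spans. Since simple functions are dense, the net $(P_\pi)$ converges strongly to $I$. In the orthonormal basis $(m(A)^{-1/2}1_A)_{A\in\pi}$, the operator $L_\pi:=P_\pi LP_\pi$ has a real symmetric matrix with non-positive off-diagonal entries. The vectors $P_\pi f$ and $P_\pi g$ have non-negative coordinates and norm at most $1$. Hence $t\mapsto\langle P_\pi f,e^{-tL_\pi}P_\pi g\rangle$ belongs to $\calF$. As $\|L_\pi\|\le\|L\|$ and $L_\pi\to L$ strongly, the exponential series shows that these functions converge pointwise to $t\mapsto\langle f,e^{-tL}g\rangle$.

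For general $L\ge0$, the previous paragraph applies to $L_n:=n(I-e^{-L/n})$. By the spectral theorem $e^{-tL_n}\to e^{-tL}$ strongly, and so $F\in\calF$.

If $F(t_0)=0$ for some $t_0>0$, then \eqref{three} forces $F(t)=0$ for all $t>0$, which was excluded. So $F>0$ on $(0,\infty)$, and \eqref{three} is statement (a).

For (b), consider the non-negative concave function $G$ given by $G(t^2)=t\Lambda(t)$. Its tangents are non-negative on $(0,\infty)$. They therefore have non-negative slope and a non-negative value at $0$, that is, $0\le t^2G'(t^2)\le G(t^2)$. By \eqref{G} this means $0\le\Lambda+t\Lambda'\le2\Lambda$.
\end{proof}

Equality holds in part (a) for the functions $At+B/t$, which are the exponents of the usual Gaussian bounds. The theorem says that $\Lambda$ is an infimum of such functions with $A,B\ge0$. Up to scaling, every such infimum occurs.

\begin{prop}\label{sharp}
Let $\phi\colon(0,\infty)\to[0,\infty)$ be such that $t\phi(t)$ is concave in $t^2$. Then there are positivity preserving selfadjoint semigroups and positive functions $f_n,g_n$ for which the associated functions $\Lambda_n$ satisfy $\Lambda_n(t)/n\to\phi(t)$ for all $t>0$.
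\end{prop}

\begin{proof}
Taking supporting lines at the rational points, we can write $\phi(t)=\inf_{j\in\N}(A_jt+B_j/t)$ with $A_j,B_j\ge0$. Put $A_0:=0$. On $\R\times\{0,\dots,n\}$ let $L_n$ act as $-d^2/dx^2+nA_j$ on the $j$-th line, so that $E_0=0$. With $\gamma(x):=(n/\pi)^{1/4}e^{-nx^2/2}$ define unit vectors by
$$f_n(x,j):=n^{-1/2}\gamma(x),\qquad g_n(x,j):=n^{-1/2}\gamma\bigl(x-2\sqrt{nB_j}\bigr)$$
for $1\le j\le n$, and $f_n(x,0):=g_n(x,0):=0$. Convolution of Gaussians gives
$$\langle f_n,e^{-tL_n}g_n\rangle=\frac1{n\sqrt{1+nt}}\sum_{j=1}^n
\exp\Bigl(-nA_jt-\frac{nB_j}{t+1/n}\Bigr).$$
For fixed $t$ we conclude
$$\frac{\Lambda_n(t)}n=\min_{1\le j\le n}\Bigl(A_jt+\frac{B_j}{t+1/n}\Bigr)+O\Bigl(\frac{\log n}n\Bigr).$$
The minimum differs from $\min_{1\le j\le n}(A_jt+B_j/t)$ by a factor between $t/(t+1/n)$ and $1$. Hence it tends to $\phi(t)$.
\end{proof}

\textbf{Remark.} The semigroups in the proposition become positivity improving if one adds a small multiple of the Laplacian of the complete graph on $\{0,\dots,n\}$.

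\section{Positivity improving semigroups}\label{Positivity}

We now turn Theorem~\ref{concave} into estimates for derivatives of all orders, and then into ratio limit theorems. The estimate in Theorem~\ref{concave}(b) is not linear in $g$, so we first bring it into a form that can be iterated. As usual, $h_+$ and $h_-$ denote the positive and the negative part of a real function $h$.

\begin{lemma}\label{linear}
Let $(e^{-tL})_{t\ge0}$ be positivity preserving with $E_0=0$. Let $g\ge0$ be in $L^2(X,m)$ and $t>0$.

\textup{(a)} For every $\lambda\in\R$ and either sign,
$$\bigl\|(\pm tLe^{-tL}g-\lambda e^{-tL}g)_+\bigr\|\le e^{-\lambda-1}\|g\|.$$

\textup{(b)} For every $\lambda\ge1$ and $k\in\N$ there is a function $r\ge0$ with
$$|L^ke^{-tL}g|\le\Bigl(\frac{k\lambda}t\Bigr)^k\bigl(e^{-tL}g+r\bigr),\qquad
\|r\|\le2e^{-\lambda}\|g\|.$$
\end{lemma}

\begin{proof}
(a) We may assume $\|g\|=1$. For a positive unit vector $f$, Theorem~\ref{concave}(b) yields
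$$t|F'(t)|\le F(t)\log\frac1{F(t)}\le\lambda F(t)+e^{-\lambda-1}.$$
The second step holds as the maximum of $a\log(1/a)-\lambda a$ over $a>0$ is $e^{-\lambda-1}$. The resulting estimate is trivially true if $F\equiv0$. So $h:=\pm tLe^{-tL}g-\lambda e^{-tL}g$ satisfies $\langle f,h\rangle\le e^{-\lambda-1}$ for all such $f$. If $h_+\ne0$, take $f=h_+/\|h_+\|$.

\smallskip

(b) Let $S:=e^{-(t/k)L}$ and $D:=(t/k)LS$. Then $\|S\|\le1$ and $\|D\|\le1/e\le1/2$. For $v\ge0$ the functions $(\pm Dv-\lambda Sv)_+$ have disjoint supports, so (a) gives
$$\|(|Dv|-\lambda Sv)_+\|\le\sqrt2\,e^{-\lambda-1}\|v\|.$$
For real $w$ we apply this to $w_+$ and $w_-$ and use $\|w_+\|+\|w_-\|\le\sqrt2\|w\|$. We obtain a function $\rho(w)\ge0$ with
$$|Dw|\le\lambda S|w|+\rho(w),\qquad\|\rho(w)\|\le e^{-\lambda}\|w\|.$$
Set $r_0:=0$ and $r_{j+1}:=Sr_j+\lambda^{-j-1}\rho(D^jg)$. As $S$ preserves positivity, induction gives $|D^jg|\le\lambda^j(S^jg+r_j)$. Moreover, $\|r_k\|\le e^{-\lambda}\sum_{j<k}2^{-j}\|g\|$. Since $D^k=(t/k)^kL^ke^{-tL}$ and $S^k=e^{-tL}$, we can take $r:=r_k$.
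\end{proof}

\begin{theorem}\label{higher}
In the situation of Theorem~\ref{concave} let $t>0$ and $\delta:=(1+\Lambda(t))/t$. Then the following holds:

\textup{(a)} $|F^{(k)}(t)|\le2(k\delta)^kF(t)$ for all $k\in\N$.

\textup{(b)} If $z\in\C$ and $9\delta|z|\le1$, then $F(t+z)\ne0$ and
$$\Bigl|\frac{F(t+z)}{F(t)}-1\Bigr|\le9\delta|z|.$$
\end{theorem}

\begin{proof}
We may assume $E_0=0$. Apply Lemma~\ref{linear}(b) with $\lambda=1+\Lambda(t)$ and integrate against $f$. As $e^{-\lambda}\|f\|\|g\|=F(t)/e$, we find
$$|F^{(k)}(t)|\le(k\delta)^k(1+2/e)F(t),$$
which gives (a). In (b) we have $|z|\le t/9$, so the Taylor series of $F$ at $t$ converges at $t+z$. Let $q:=e\delta|z|<1/3$. From (a) and $k^k\le e^kk!$ we get
$$\Bigl|\frac{F(t+z)}{F(t)}-1\Bigr|\le2\sum_{k\ge1}q^k\le3q<1.$$
Since $3e<9$, the claim follows.
\end{proof}

\begin{example}
The radius of the zero-free disc in (b) is optimal up to a constant factor. Let $L=\operatorname{diag}(0,n)$ on $\C^2$ and $f=g=(1,e^{n/2})$. Then $F(z)=1+e^{n(1-z)}$ vanishes at $1+i\pi/n$, while $n-1\le\Lambda(1)\le n$.
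\end{example}

The only result from the literature that enters the proofs of our limit theorems is \cite[Theorem~2.2]{KLVW}. It states that for a positivity improving semigroup and all positive $f,g$,
\begin{equation}\label{klvw}
\lim_{t\to\infty}\frac{\log\langle f,e^{-tL}g\rangle}t=-E_0,
\qquad\text{that is,}\qquad\lim_{t\to\infty}\frac{\Lambda(t)}t=0.
\end{equation}
We can now remove the averaging from this statement.

\begin{theorem}\label{ratio}
Let $(e^{-tL})_{t\ge0}$ be positivity improving and let $f,g$ be positive. Then, as $t\to\infty$,
$$\frac{\langle f,e^{-(t+z)L}g\rangle}{\langle f,e^{-tL}g\rangle}\to e^{-zE_0}
\qquad\text{and}\qquad
\frac{\langle f,L^ke^{-tL}g\rangle}{\langle f,e^{-tL}g\rangle}\to E_0^k,$$
locally uniformly in $z\in\C$ and for all $k\in\N$. Moreover,
$$\Bigl|\frac d{dt}\log\langle f,e^{-tL}g\rangle+E_0\Bigr|\le\frac{\Lambda(t)}t\qquad(t>0),$$
and the right hand side tends to $0$ monotonically.
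\end{theorem}

\begin{proof}
The first quotient equals $e^{-zE_0}F(t+z)/F(t)$. By \eqref{klvw}, the number $\delta$ in Theorem~\ref{higher} tends to $0$, so part (b) of that theorem gives the first limit. Locally uniform limits of holomorphic functions may be differentiated, and differentiation at $z=0$ gives the second limit. The last assertion is Theorem~\ref{concave}(b) together with \eqref{klvw}.
\end{proof}

\textbf{Remarks.} (a) If the semigroup is only positivity preserving and $F\not\equiv0$, the logarithmic derivative still converges. Indeed, $G'(t^2)=\frac12(\Lambda'(t)+\Lambda(t)/t)$ decreases to some $a\ge0$ by concavity. Then $\Lambda(t)/t=G(t^2)/t^2\to a$, and hence $\Lambda'(t)\to a$.

(b) Selfadjointness cannot be dropped, since even \eqref{klvw} fails without it \cite[Example~2.4]{KLVW}.

\medskip

The errors in Lemma~\ref{linear} are exponentially small, and this allows us to pass from matrix elements to pointwise values. We write $u(z,x)$ for the version of $e^{-zL}g(x)$ that is holomorphic in $z$; see Lemma~\ref{version}.

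\begin{theorem}\label{ae}
Let $(e^{-tL})_{t\ge0}$ be positivity improving and let $g$ be positive. Then, for almost every $x\in X$, we have $u(t,x)>0$ for large $t$, and
$$\frac{u(t+z,x)}{u(t,x)}\to e^{-zE_0}\qquad(t\to\infty)$$
locally uniformly in $z\in\C$. In particular, both $\partial_t\log u(t,x)$ and $t^{-1}\log u(t,x)$ tend to $-E_0$ for almost every $x$.
\end{theorem}

\begin{proof}
We may assume $E_0=0$ and $\|g\|=1$.

\smallskip

\emph{Step 1: For every $\eps>0$ we have $e^{\eps t}u(t,x)\to\infty$ almost everywhere.}
Let $v(t,x):=t^{-1}e^{\eps t}u(t,x)$. Then
$$\partial_tv=t^{-2}e^{\eps t}\bigl(t\,\partial_tu+(\eps t-1)u\bigr).$$
Lemma~\ref{linear}(a) with $\lambda=\eps t-1$ shows that $\|(\partial_tv(t,\cdot))_-\|\le t^{-2}$. By Minkowski's inequality, $\int_1^\infty(\partial_tv(t,x))_-\,dt$ is finite for almost every $x$. For such $x$ the limit of $v(t,x)$ as $t\to\infty$ exists in $(-\infty,\infty]$.

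Suppose that this limit is finite on a set of positive measure. Then there are a constant $C$ and a set $A$ with $0<m(A)<\infty$ such that $v\le C$ on $[1,\infty)\times A$. This gives $\langle1_A,e^{-tL}g\rangle\le Cm(A)\,te^{-\eps t}$ for $t\ge1$, in contradiction to \eqref{klvw}. So $v(t,x)\to\infty$ almost everywhere, and the claim follows.

\smallskip

\emph{Step 2: Derivatives at integer times.}
Fix $\eps>0$. For integers $n\ge1/\eps$ and $k\ge1$, Lemma~\ref{linear}(b) with $t=n$ and $\lambda=\eps n$ provides $r_{n,k}\ge0$ with
$$|\partial_z^ku(n,\cdot)|\le(k\eps)^k\bigl(u(n,\cdot)+r_{n,k}\bigr),\qquad
\|r_{n,k}\|\le2e^{-\eps n}.$$
The function $R:=\sum_{n,k}2^{-k}e^{\eps n/2}r_{n,k}$ lies in $L^2(X,m)$, so it is finite almost everywhere. We have $r_{n,k}\le2^ke^{-\eps n/2}R$. By Step~1, for almost every $x$ there is $n_0(x)$ such that $u(n,x)>e^{-\eps n/2}R(x)$ for $n\ge n_0(x)$. For these $n$ and all $k\ge1$,
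$$|\partial_z^ku(n,x)|\le(1+2^k)(k\eps)^ku(n,x)\le(3k\eps)^ku(n,x).$$
If $q:=3e\eps|z|<1$, then $|z|<n$, and Taylor expansion gives
$$\Bigl|\frac{u(n+z,x)}{u(n,x)}-1\Bigr|\le\frac q{1-q}\qquad(n\ge n_0(x)).$$

\emph{Step 3: Conclusion.}
Letting $\eps$ run through a null sequence, we see that $u(n+z,x)/u(n,x)\to1$ locally uniformly in $z$, for almost every $x$. For $t=n+s$ with $0\le s<1$ we divide $u(n+s+z,x)/u(n,x)$ by $u(n+s,x)/u(n,x)$ and obtain the asserted limit. Differentiation at $z=0$ shows $\partial_t\log u(t,x)\to0$, and integration then shows $t^{-1}\log u(t,x)\to0$.
\end{proof}

\section{Semigroups with kernels}\label{Kernels}

In the presence of a kernel, the preceding results hold at every point. Our hypotheses are exactly those of \cite[Section~3]{KLVW}. There is a measurable function $p\colon(0,\infty)\times X\times X\to(0,\infty)$ such that $e^{-tL}f=\int p_t(\cdot,y)f(y)\,dm(y)$ almost everywhere for $f\in L^2(X,m)$, and for all $x,y\in X$ and $s,t>0$:
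\begin{itemize}
\item[(K1)] $p_t(x,y)=p_t(y,x)$,
\item[(K2)] $p_t(x,\cdot)\in L^2(X,m)$,
\item[(K3)] $p_{t+s}(x,y)=\langle p_t(x,\cdot),p_s(\cdot,y)\rangle$.
\end{itemize}
The semigroup is then positivity improving. For $0<s<t$ these conditions give
\begin{equation}\label{rep}
p_t(x,y)=\bigl\langle p_{s/2}(x,\cdot),e^{-(t-s)L}p_{s/2}(y,\cdot)\bigr\rangle,\qquad
\|p_{s/2}(x,\cdot)\|^2=p_s(x,x).
\end{equation}
In particular, $t\mapsto p_t(x,y)$ extends holomorphically to the right half plane. We set
$$\Lambda_s(t;x,y):=\log\frac{\sqrt{p_s(x,x)\,p_s(y,y)}}{p_t(x,y)}-(t-s)E_0\ge0.$$

\begin{theorem}\label{kernel}
Let $(e^{-tL})_{t\ge0}$ have a kernel $p$ as above, and let $x,y\in X$. Then the following holds:

\textup{(a)} As $t\to\infty$,
$$\frac{p_{t+z}(x,y)}{p_t(x,y)}\to e^{-zE_0}\qquad\text{and}\qquad
\frac{\partial_t^kp_t(x,y)}{p_t(x,y)}\to(-E_0)^k,$$
locally uniformly in $z\in\C$ and for all $k\in\N$.

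\textup{(b)} For $0<s<t$,
\begin{equation}\label{kernel1}
|\partial_t\log p_t(x,y)+E_0|\le\frac{\Lambda_s(t;x,y)}{t-s},
\end{equation}
and for fixed $s$ the right hand side tends to $0$ monotonically as $t\to\infty$.

\textup{(c)} Let $0<s<t$ and $\delta:=(1+\Lambda_s(t;x,y))/(t-s)$. For $k\in\N$ and $9\delta|z|\le1$ we have $p_{t+z}(x,y)\ne0$ and
$$\frac{|(\partial_t+E_0)^kp_t(x,y)|}{p_t(x,y)}\le2(k\delta)^k,\qquad
\Bigl|e^{zE_0}\frac{p_{t+z}(x,y)}{p_t(x,y)}-1\Bigr|\le9\delta|z|.$$
\end{theorem}

\begin{proof}
Take $f=p_{s/2}(x,\cdot)$ and $g=p_{s/2}(y,\cdot)$. By \eqref{rep} we have $F(t-s)=e^{(t-s)E_0}p_t(x,y)$ and $\Lambda(t-s)=\Lambda_s(t;x,y)$. So (a) and (b) follow from Theorem~\ref{ratio}, and (c) follows from Theorem~\ref{higher}.
\end{proof}

\textbf{Remarks.} (a) For fixed $s,x,y$, the right hand side of \eqref{kernel1} is at most $(1+o(1))\,|t^{-1}\log p_t(x,y)+E_0|+O(1/t)$. Thus, up to $O(1/t)$, the logarithmic derivative converges as fast as the averaged logarithm of \cite[Theorem~3.1(b)]{KLVW}.

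(b) The constants are absolute. The ratio limit is therefore uniform over any family of pairs $(x,y)$, possibly depending on $t$, for which $\Lambda_1(t;x,y)/t\to0$ uniformly.

(c) For positive $g$ we have $\int p_t(x,y)g(y)\,dm(y)=\langle p_1(x,\cdot),e^{-(t-1)L}g\rangle$ when $t>1$. By Theorem~\ref{ratio}, the conclusion of Theorem~\ref{ae} holds for this version of the solution at every $x$.

\section{Near log-convexity}\label{Application}

Here we apply Theorem~\ref{concave} at finite times. Sa\u{g}lam \cite[Section~6]{Sag} calls a function $h$ with values in $(0,1]$ \emph{nearly log-convex} if $t^2(\log h)''(t)\ge2\log h(t)$ for all $t>0$. His Conjecture~6.1 asserts this property for symmetric continuous time Markov chains.

\begin{coro}\label{saglam}
Let $S$ be a symmetric substochastic matrix on a countable set $\Omega$, and let $u,v\in\ell^2(\Omega)$ be non-negative unit vectors. Then $h(t):=\langle v,e^{t(S-I)}u\rangle$ vanishes identically or is nearly log-convex.
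\end{coro}

\begin{proof}
By the Schur test, $\|S\|\le1$. So $L:=I-S$ has $E_0\ge0$, and its semigroup is positivity preserving. Assume $h\not\equiv0$. Then $\Lambda(t)=-\log h(t)-E_0t$, and the two parts of Theorem~\ref{concave} give
\[-t^2(\log h)''=t^2\Lambda''\le\Lambda-t\Lambda'\le2\Lambda\le-2\log h.\qedhere\]
\end{proof}

The monotonicity statements of Theorem~\ref{concave}(b) can be read as a two-sided Harnack inequality in time.

\begin{coro}\label{harnack}
In the situation of Theorem~\ref{concave} let $\|f\|=\|g\|=1$. Then
$$F(s)^{t/s}\le F(t)\le F(s)^{s/t}\qquad(0<s<t).$$
The limit $B:=\lim_{t\to0}t\Lambda(t)\in[0,\infty)$ exists, and $\langle f,e^{-tL}g\rangle\le e^{-E_0t-B/t}$ for all $t>0$.
\end{coro}

\textbf{Remarks.} (a) By \cite[Theorem~6.2]{Sag}, Corollary~\ref{saglam} also implies Conjecture~5.3 of that paper.

(b) The lower bound in Corollary~\ref{harnack} is the continuous time form of Sa\u{g}lam's monotonicity theorem. For symmetric diffusions and indicator functions, the limit $B$ was identified in terms of the intrinsic distance by Hino and Ram\'{\i}rez \cite{HR}.

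\section{Examples}\label{Examples}

We close with some settings to which the results apply.

\subsection{Manifolds and metric graphs}
The Laplace--Beltrami operator on a connected Riemannian manifold satisfies the hypotheses of Section~\ref{Kernels}, and so do the Kirchhoff Laplacians on connected metric graphs considered in \cite[Section~5]{KLVW}. On manifolds, the limit in Theorem~\ref{kernel}(a) for real $z$ is the theorem of Davies \cite{Dav}. Our results extend it to arbitrary positive initial data in $L^2$ and supply error bounds that involve no curvature. They apply in particular to the surface of \cite{BLi}, on which the spatial ratios diverge.

\subsection{Elliptic operators with measurable coefficients}
Let $L=-\operatorname{div}a\nabla$ on $\R^d$, with $a$ real, symmetric, bounded, measurable and uniformly elliptic. Then $E_0=0$, and Aronson's estimates \cite{Aro} give
$$C^{-1}t^{-d/2}e^{-C|x-y|^2/t}\le p_t(x,y)\le Ct^{-d/2}.$$
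Hence $\Lambda_{t/2}(t;x,y)\le C'(1+|x-y|^2/t)$. Theorem~\ref{kernel}(c) yields
$$|\partial_t^kp_t(x,y)|\le\Bigl(\frac{C''k}t\Bigl(1+\frac{|x-y|^2}t\Bigr)\Bigr)^kp_t(x,y)
\qquad(k\in\N),$$
and $p_z(x,y)\ne0$ for $|z-t|\le ct^2/(t+|x-y|^2)$. The constants depend only on $d$ and the ellipticity bounds. Note that the kernel itself appears on the right hand side, rather than a Gaussian majorant. For $k=1$, compare \cite[Lemma~4.5]{LYD}.

\subsection{Laplacians on graphs}
Let $L$ be the Laplacian of a connected weighted graph over a discrete measure space $(V,m)$, as in \cite[Section~5]{KLVW}. The graph need not be locally finite and $L$ need not be bounded. We can take normalized point masses for $f$ and $g$, which amounts to $s=0$ in Section~\ref{Kernels}. For
$$q_t:=e^{tE_0}\sqrt{m(x)m(y)}\;p_t(x,y)\in(0,1]$$
we find that $t\log q_t$ is convex in $t^2$ and that $|\partial_t\log q_t|\le-t^{-1}\log q_t$.

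\subsection{A semigroup without kernel}
Let $N$ be the Ornstein--Uhlenbeck operator on $\R^\N$ with the standard Gaussian measure, and let $L=-\Delta\otimes I+I\otimes N$ on $\R\times\R^\N$. The semigroup is positivity improving, and $E_0=0$ is not an eigenvalue. There is no kernel, because the joint law of the Ornstein--Uhlenbeck process at two times is singular with respect to the product measure. Thus \cite[Theorem~3.1]{KLVW} does not apply. Theorems~\ref{ratio} and~\ref{ae} do apply, both to $L$ and to $L+V$ for any bounded real potential $V$.

\appendix
\section{Holomorphic versions of solutions}

The following fact is standard; compare \cite[Chapter~III]{Ste}. We give the short proof since Theorem~\ref{ae} refers to it.

\begin{lemma}\label{version}
Let $(e^{-tL})_{t\ge0}$ be positivity preserving and let $g\in L^2(X,m)$ be real. There is a measurable function $u$ on $\{\Real z>0\}\times X$ with the following properties. For every $x$, the function $u(\cdot,x)$ is holomorphic and real on $(0,\infty)$. For every $z$ and $k\ge0$, we have $\partial_z^ku(z,\cdot)=(-L)^ke^{-zL}g$ almost everywhere. Two such functions agree for all $z$ outside a null set of points $x$.
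\end{lemma}

\begin{proof}
We may assume $E_0=0$. For $n\in\N$ the spectral theorem gives $\|L^ke^{-nL}\|\le k!\,n^{-k}$. Hence, for $0<\varrho<n$, the function $\sum_k\varrho^k|L^ke^{-nL}g|/k!$ belongs to $L^2(X,m)$. Choose real representatives of the functions $L^ke^{-nL}g$. Then, for almost every $x$, the power series
$$u_n(z,x):=\sum_{k\ge0}\frac{(n-z)^k}{k!}\,(L^ke^{-nL}g)(x)$$
converges on the disc $B_n:=\{|z-n|<n\}$. For $z\in B_n$ this series and its termwise derivatives also converge in $L^2(X,m)$, with limits $e^{-zL}g$ and its derivatives.

The discs $B_n$ increase to the right half plane. Outside one null set, $u_n(\cdot,x)$ and $u_{n+1}(\cdot,x)$ agree at the rational points of $B_n$, and hence on all of $B_n$, for every $n$. We define $u$ by these series, and by $0$ on the exceptional set. Uniqueness follows in the same way from agreement at rational points.
\end{proof}

\end{document}
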